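# Lazy clouds, backtracking, and the zig-zag theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the zig-zag theorem of Reingold, Vadhan and Wigderson, with the strongest eigenvalue bound in their paper. The small graph is first replaced by a lazy complete graph. The resulting walk, seen on the large graph, either retraces its last edge or takes a fresh random step. This yields a one-line matrix identity, and the bound is the larger root of the associated quadratic. No optimization is needed.

**Contents**

1. Introduction
2. Preliminaries
3. The product and the expander family
4. Analysis of the product
5. The extremal small graph

## 1. Introduction

**1.1. The zig-zag theorem.** An expander is a sparse graph on which the random walk mixes quickly. Its quality is measured by the largest absolute value of a nontrivial eigenvalue of the walk. Reingold, Vadhan and Wigderson [RVW02] built constant-degree expanders by repeated use of their zig-zag product $G_1\,ⓩ\,G_2$, in which a small graph $G_2$ serves to lower the degree of a large graph $G_1$.

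Their main theorem says that little expansion is lost. If the two graphs have eigenvalue bounds $\lambda_1$ and $\lambda_2$, then the product has eigenvalue bound

$$f(\lambda_1,\lambda_2)=\tfrac12(1-\lambda_2^2)\lambda_1+\tfrac12\sqrt{(1-\lambda_2^2)^2\lambda_1^2+4\lambda_2^2}. \tag{1}$$

This is Theorem 4.3 of [RVW02], which strengthens the bound $\lambda_1+\lambda_2+\lambda_2^2$ of their Theorem 3.2. Our aim is a proof of (1) that is short and explains the formula.

**1.2. Intuition.** A vertex of the product is a vertex of $G_1$ together with the label of an edge at that vertex. One step of the walk moves the label in $G_2$, crosses the edge of $G_1$ that the label names, and moves the label in $G_2$ again.

Which small graph should be the worst? A natural candidate is the *lazy complete graph*, which keeps the label with probability $\lambda_2$ and otherwise draws a uniform one. All of its nontrivial eigenvalues are as large as the hypothesis allows.

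With this small graph, watch only the position in $G_1$. Two moves of the label separate consecutive crossings. With probability $\lambda_2^2$ both are lazy, and the walk goes back along the edge it has just crossed. Otherwise the label has been redrawn, and the walk goes to a random neighbor. So if $A$ is the transition matrix of $G_1$, the distribution $p_n$ of the position satisfies

$$p_{n+2}=(1-\lambda_2^2)\,A\,p_{n+1}+\lambda_2^2\,p_n .$$

Replacing $A$ by $\lambda_1$ gives the characteristic equation $t^2=(1-\lambda_2^2)\lambda_1t+\lambda_2^2$, whose larger root is (1). The proof in Section 4 consists of two claims: the lazy graph is indeed the worst, and the recurrence holds as a matrix identity.

**1.3. Earlier proofs and borrowed ideas.** We know two earlier proofs of (1). The original one expresses a Rayleigh quotient through four angles, maximizes it in two regimes, and compares the answers. Nomura and Takemura [NT07] prove a more general bound for directed graphs, using a tuned splitting of a vector, two regimes, and Lagrange multipliers. Here a single identity replaces these maximizations.

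The usual short analysis of the product writes the small graph as a convex combination of the complete graph and a contraction ([RV05], [RTV06]; see the exposition [Gol24]). It gives the weaker bound $1-(1-\lambda_1)(1-\lambda_2)^2$. At $\lambda_1=0$ this is $2\lambda_2-\lambda_2^2$, whereas (1) is $\lambda_2$. For small $\lambda_2$ it does not recover $\lambda_1+\lambda_2+\lambda_2^2$ either.

The recent papers [CCM24] and [DM26] study a different question. They fix the small graph and use its whole spectrum to find the expansion obtained from the best large graph, or from a random one.

Several of our ingredients are known.

- The factorization of the walk into three matrices, the way the two expansion hypotheses enter, and the idea of exploiting that the middle matrix is an involution come from [RVW02]. We reprove what we use.
- Comparison with the lazy complete graph is the device that León and Perron [LP04] used for tail bounds on Markov chains. See also [FJS21].
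- Three-term recurrences for walks with weighted backtracking are familiar from the Ihara–Bass formula and Bartholdi's extension of it [Bar99]. See also [CX15].

Our contribution is the observation that the last two ideas together prove the zig-zag theorem at full strength.

**1.4. Organization of the paper.** Section 2 fixes notation. Section 3 states the theorem and recalls how it produces expanders. Section 4 contains the entire proof of the eigenvalue bound. Section 5, which that proof does not need, shows that the bound is attained.

## 2. Preliminaries

**2.1. Graphs and rotations.** Loops and parallel edges are allowed. A $D$-regular undirected graph $G$ on $[N]$ is specified by its *rotation map*, an involution $\mathrm{Rot}_G$ of $[N]\times[D]$. The equation $\mathrm{Rot}_G(v,i)=(w,j)$ means that an edge joins $v$ to $w$, with label $i$ at $v$ and label $j$ at $w$. The *normalized adjacency matrix* $A$ has as its $(v,w)$ entry the fraction of labels at $v$ that lead to $w$. It is symmetric and fixes the all-ones vector $\mathbf 1$.

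**2.2. Eigenvalues and norms.** We use the Euclidean norm and the corresponding operator norm. Let $\lambda(G)$ be the norm of $A$ restricted to $\mathbf 1^\perp$. For $\lambda\in[0,1]$, we call $G$ an *$(N,D,\lambda)$-graph* if $\lambda(G)\le\lambda$.

We need two facts from linear algebra. An operator has the same norm as its transpose, and the norm of a symmetric operator is the largest absolute value of its eigenvalues.

## 3. The product and the expander family

**3.1. The zig-zag product.**

**Definition 3.1** ([RVW02]). Let $G_1$ be $D_1$-regular on $[N_1]$, and let $G_2$ be $D_2$-regular on $[D_1]$. The graph $G_1\,ⓩ\,G_2$ has vertex set $[N_1]\times[D_1]$ and label set $[D_2]^2$. Its rotation map sends $((v,k),(i,j))$ to $((w,\ell),(j',i'))$, where

$$(k',i')=\mathrm{Rot}_{G_2}(k,i),\qquad (w,\ell')=\mathrm{Rot}_{G_1}(v,k'),\qquad (\ell,j')=\mathrm{Rot}_{G_2}(\ell',j).$$

A second application undoes the three moves in reverse order, so this map is an involution. The set $\{v\}\times[D_1]$ is called the *cloud* of $v$.

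**Theorem 3.2** ([RVW02, Theorems 3.2 and 4.3]). *Let $G_1$ be an $(N_1,D_1,\lambda_1)$-graph and $G_2$ a $(D_1,D_2,\lambda_2)$-graph. Then $G_1\,ⓩ\,G_2$ is an $(N_1D_1,D_2^2,f)$-graph, where $f=f(\lambda_1,\lambda_2)$, given by (1), is the larger root of*

$$q(t)=t^2-(1-\lambda_2^2)\lambda_1t-\lambda_2^2 .$$

*One evaluation of its rotation map takes one query to $\mathrm{Rot}_{G_1}$, two queries to $\mathrm{Rot}_{G_2}$, and time $\mathrm{poly}(\log N_1,\log D_1,\log D_2)$.*

The size, degree and cost can be read from the definition. The eigenvalue bound is proved in Section 4.

The familiar forms of the bound follow at once. The smaller root $r$ of $q$ lies in $[-\lambda_2,0]$ by the quadratic formula, and $(1-f)(1-r)=q(1)=(1-\lambda_1)(1-\lambda_2^2)$. Hence

$$1-f\ \ge\ (1-\lambda_1)(1-\lambda_2).$$

In particular $f\le\lambda_1+\lambda_2$, and $f<1$ whenever $\lambda_1,\lambda_2<1$.

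**3.2. The recursion.** For completeness we recall the construction of [RVW02], to which we make no change.

The square $G^2$ follows two edges of $G$ and returns the arrival labels in reverse order. The tensor product $G\otimes G'$ applies the two rotation maps coordinatewise. Their matrices are $A^2$ and $A\otimes A'$, so $\lambda(G^2)=\lambda(G)^2$ and $\lambda(G\otimes G')\le\max\{\lambda(G),\lambda(G')\}$.

Given a $(D^8,D,\lambda)$-graph $H$, put $F_1=H^2$, $F_2=H\otimes H$, and

$$F_n=\bigl(F_{\lceil (n-1)/2\rceil}\otimes F_{\lfloor (n-1)/2\rfloor}\bigr)^2\,ⓩ\,H\qquad(n\ge3).$$

**Corollary 3.3.** *If $\lambda\le1/4$, then $F_n$ is a $(D^{8n},D^2,\lambda+4\lambda^2)$-graph. Its rotation map can be evaluated in time $\mathrm{poly}(n,\log D)$ with $O(n^2)$ queries to $\mathrm{Rot}_H$.*

*Proof.* The cases $n=1,2$ are immediate. For $n\ge3$, by induction, the squared graph has $D^{8(n-1)}$ vertices, degree $D^8$, and eigenvalue bound $(\lambda+4\lambda^2)^2\le4\lambda^2$. Apply Theorem 3.2 and $f\le\lambda_1+\lambda_2$. An evaluation makes two direct queries to $\mathrm{Rot}_H$ and four recursive calls with index at most $n/2$, which gives the stated cost. ∎

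A suitable $H$, with $D=64^2$, comes from the Alon–Roichman graphs described in [RVW02, §5.2]. Take the Cayley graph of $\mathbb F_{64}^{16}$ with generators $(y,yx,\dots,yx^{15})$, indexed by $x,y\in\mathbb F_{64}$. Averaging over $y$ shows that the character $b\mapsto(-1)^{\mathrm{Tr}(a\cdot b)}$ has eigenvalue $\Pr_x[\sum_{i=0}^{15}a_ix^i=0]$. For $a\neq0$ this is at most $15/64<1/4$.

## 4. Analysis of the product

**4.1. The matrices.** Let $A$ be the normalized adjacency matrix of $G_1$. We use three matrices indexed by $[N_1]\times[D_1]$:

- $R$ is the permutation matrix of $\mathrm{Rot}_{G_1}$, so $R^2=I$.
- $B$ applies the normalized adjacency matrix of $G_2$ inside each cloud.
- $P$ is the orthogonal projection that replaces each entry of a vector by the average over its cloud.

By Definition 3.1, the normalized adjacency matrix of the product is $BRB$. The three matrices are symmetric and fix $\mathbf 1$, so they preserve $\mathbf 1^\perp$. *From now on we regard them as operators on $\mathbf 1^\perp$.* Our task is to show that $\|BRB\|\le f$.

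A vector $u$ in the image of $P$ has the form $u_{(v,k)}=y_v$ with $y\perp\mathbf 1$. The entry of $Ru$ at $(v,k)$ is the value of $y$ at the $k$th neighbor of $v$. Averaging over $k$ gives $(PRu)_{(v,k)}=(Ay)_v$. Therefore

$$\|PRu\|\le\lambda_1\|u\|\qquad\text{for all } u \text{ in the image of } P. \tag{2}$$

The lazy step inside the clouds is the symmetric operator

$$S=P+\lambda_2(I-P).$$

Since $P$ is an orthogonal projection, we have $\|S\|\le1$, $PS=P$, and $S^2=(1-\lambda_2^2)P+\lambda_2^2I$. Let $L=SRS$, which is also symmetric.

**4.2. The eigenvalue bound.** The first claim says that the lazy graph is the worst small graph.

**Claim 4.1.** $\|BRB\|\le\|L\|$.

*Proof of claim.* For any $x$, the operator $B$ fixes $Px$. The vector $x-Px$ sums to zero on each cloud, and so does its image under $B$. Applying the expansion of $G_2$ in each cloud gives

$$\|Bx\|^2=\|Px\|^2+\|B(x-Px)\|^2\le\|Px\|^2+\lambda_2^2\|x-Px\|^2=\|Sx\|^2 .$$

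Thus changing a leftmost factor $B$ to $S$ cannot decrease the norm of a product. Do this twice, transposing in between:

$$\|BRB\|\le\|SRB\|=\|BRS\|\le\|SRS\|.\qquad∎$$

The second claim says that the lazy walk either takes a fresh step or backtracks.

**Claim 4.2.** $PL^2=(1-\lambda_2^2)\,PR\,PL+\lambda_2^2\,P$.

*Proof of claim.* From $PS=P$ we get $PL=PRS$. Using $R^2=I$,

$$PL^2=PR\,S^2\,RS=(1-\lambda_2^2)\,PR\,PRS+\lambda_2^2\,PR^2S=(1-\lambda_2^2)\,PR\,PL+\lambda_2^2\,P.\qquad∎$$

*Proof of Theorem 3.2.* Let $Lx=tx$ with $\|x\|=1$, and put $u=Px$. Applying Claim 4.2 to $x$ gives

$$(t^2-\lambda_2^2)\,u=(1-\lambda_2^2)\,t\,PRu .$$

If $u\ne0$, take norms and use (2) to obtain

$$t^2-\lambda_2^2\le(1-\lambda_2^2)\,\lambda_1|t|. \tag{3}$$

If $u=0$, then $|t|=\|SRSx\|\le\|Sx\|=\lambda_2$, so (3) holds as well.

Inequality (3) says that $q(|t|)\le0$, so $|t|\le f$. This holds for every eigenvalue of $L$. By Claim 4.1, $\|BRB\|\le\|L\|\le f$. ∎

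## 5. The extremal small graph

The same identity shows that nothing was lost above. Let $J$ be the $D_1\times D_1$ matrix with all entries $1/D_1$. For rational $\lambda_2\in[0,1]$, clearing denominators shows that $\lambda_2I+(1-\lambda_2)J$ is the normalized adjacency matrix of a regular graph $G_2$. This graph has $\lambda(G_2)\le\lambda_2$.

**Proposition 5.1.** *For this $G_2$ and every $D_1$-regular graph $G_1$ with at least two vertices,*

$$\lambda(G_1\,ⓩ\,G_2)=f(\lambda(G_1),\lambda_2).$$

*Proof.* Here $B=S$, so the matrix of the product is $L$. By Theorem 3.2 it suffices to find an eigenvalue of $L$ with absolute value $f(\lambda(G_1),\lambda_2)$.

Choose a nonzero $y\perp\mathbf 1$ with $Ay=ay$ and $|a|=\lambda(G_1)$, and set $u_{(v,k)}=y_v$. Then $Pu=Su=u$ and $PLu=PRu=au$. Transposing Claim 4.2 and applying it to $u$ gives

$$g(L)u=0,\qquad\text{where } g(t)=t^2-(1-\lambda_2^2)at-\lambda_2^2 .$$

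The roots of $g$ are real, and one has absolute value $f(|a|,\lambda_2)$. If $u$ is not an eigenvector of $L$, factoring $g$ shows that both roots are eigenvalues of $L$, and we are done.

If $u$ is an eigenvector, its eigenvalue is $a$, because $PLu=au$. Then $0=g(a)=\lambda_2^2(a^2-1)$. So $\lambda_2=0$ or $|a|=1$, and in either case $|a|=f(|a|,\lambda_2)$. ∎
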